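\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\wt{\widetilde}
\def\ov{\overline}
\def\Pic{\operatorname{Pic}}
\def\Nm{\operatorname{Nm}}
\def\Sp{\operatorname{Sp}}
\def\SL{\operatorname{SL}}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Prym-Petri general double covers]{Prym-Petri general double covers of du Val curves and of curves on K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
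An \'etale double cover of a curve is Prym-Petri general if all of its Prym-Petri maps are injective. Welters proved that the general cover has this property. We give smooth examples in every genus. For an explicit set of nine rational points in the plane, all \'etale double covers of a general du Val curve are Prym-Petri general, so that such curves exist over $\QQ$. The same holds for a general curve on a general K3 surface. We also show that isogenies of abelian surfaces cut out Prym-Petri general covers, and obtain covers defined over number fields of degree polynomial in the genus.
\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a smooth complex curve of genus $g\geq 2$, and let $\eta$ be a point of order two in its Jacobian. Denote by $\wt C\to C$ the corresponding \'etale double cover and by $\iota$ the involution of $\wt C$. A line bundle $L$ on $\wt C$ with $\Nm L=\omega_C$ satisfies $L\otimes\iota^*L\cong\omega_{\wt C}$, and its \emph{Prym-Petri map} is
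\begin{equation}\label{PP}
\beta_L:\bigwedge^2H^0(\wt C,L)\longrightarrow H^0(C,\omega_C\otimes\eta)\,,\qquad s\wedge u\mapsto s\cdot\iota^*u-u\cdot\iota^*s\,.
\end{equation}
The pair $(C,\eta)$, or the cover, is \emph{Prym-Petri general} if $\beta_L$ is injective for all such $L$. In this case the Prym-Brill-Noether locus
$$
V^r=\{L\ |\ \Nm L=\omega_C\,,\ h^0(L)\geq r+1\,,\ h^0(L)\equiv r+1 \bmod 2\}
$$
is smooth of dimension $g-1-\binom{r+1}{2}$ away from $V^{r+2}$, and it is empty when this number is negative. These facts, and the next theorem, are in \cite{Welters}.

\begin{theorem}\label{welters}{\rm (Welters).} A general pair $(C,\eta)$ is Prym-Petri general.
\end{theorem}

The theorem gives no indication of where a smooth cover with this property can be found. For the ordinary Petri map the corresponding problem is well understood. Lazarsfeld \cite{Laz} found Petri general curves on K3 surfaces. Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} found them over $\QQ$, among the \emph{du Val curves}: these are the normalizations of plane curves of degree $3g$ with multiplicities $g,\dots,g,g-1$ at nine given points. Pointed curves were treated in \cite{FT}. For curves of fixed gonality, Farkas, Feyzbakhsh and Rojas \cite{FFR} gave smooth examples with general Brill-Noether behaviour on elliptic K3 surfaces, and over number fields of controlled degree.

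For double covers the natural candidates are the curves on Nikulin surfaces of standard type, whose covers are cut out by a K3 surface with a symplectic involution. However, D'Evangelista and Lelli-Chiesa \cite{DL} showed that in large genus these covers violate the conclusion of Theorem \ref{welters}. To our knowledge, the following questions have remained open in arbitrary genus.
\vskip 0.1cm
a) Can one give explicit curves over $\QQ$ whose \'etale double covers are Prym-Petri general?
\vskip 0.1cm
b) Can a curve on a K3 surface have Prym-Petri general covers?
\vskip 0.1cm
c) Is there a class of double covers of surfaces which, unlike the Nikulin ones, cut out Prym-Petri general covers of curves?
\vskip 0.1cm
We answer all three in the affirmative. The hypothesis on the nine points in the first theorem is that of \cite{ABFS}. It is recalled in Definition \ref{general}, and it can be checked by hand.

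\begin{theorem}\label{main-dv} Fix a Halphen general set of nine points in $\PP^2$. For every $g\geq2$, all the $2^{2g}-1$ connected \'etale double covers of a general du Val curve of genus $g$ are Prym-Petri general.
\end{theorem}

\begin{cor}\label{cor-Q} For every $g\geq 2$ there are smooth curves of genus $g$ over $\QQ$ all of whose connected \'etale double covers are Prym-Petri general. One may take a general du Val curve for the points $P,2P,\dots,9P$, where $P=(0,0)$ on the cubic $y^2+y=x^3-x$.
\end{cor}

\begin{theorem}\label{main-K3} Let $(S,H)$ be a general primitively polarised K3 surface of genus $g\geq3$. All the connected \'etale double covers of a general curve in $|H|$ are Prym-Petri general.
\end{theorem}

In these two theorems the monodromy permutes the covers transitively, so that none of them is singled out by the surface. To answer c) we turn to abelian surfaces. Let $(A_0,\Theta)$ be a principally polarised abelian surface, and let $\wt A\to A_0$ be an isogeny with cyclic kernel of order $2g-2$. It factors uniquely as
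\begin{equation}\label{isog}
\wt A\overset{2:1}\longrightarrow A\longrightarrow A_0\,.
\end{equation}
Let $H$ be the pull-back of $\Theta$ to $A$. The curves in $|H|$ have arithmetic genus $g$.

\begin{theorem}\label{main-ab} Let $g\geq3$ and let $(A_0,\Theta)$ be general. For every isogeny as above, the cover cut out by $\wt A\to A$ on a general curve in $|H|$ is Prym-Petri general.
\end{theorem}

\begin{cor}\label{cor-K} For every $g\geq3$ there is a Prym-Petri general cover $\wt C\to C$, with $C$ of genus $g$, defined over a number field of degree at most
$$
(2g-2)^3\prod_{p\,|\,2g-2}\Bigl(1+\frac1p+\frac1{p^2}+\frac1{p^3}\Bigr)\,,
$$
the product being taken over primes.
\end{cor}

In Corollary \ref{cor-Q} it is the curve that is defined over $\QQ$. We do not know whether, for large $g$, the cover can be defined over $\QQ$ as well. Also, in contrast with \cite{Laz}, our proofs use degenerations.

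Here is the plan of the argument. In Section \ref{s-chains} we describe covers of reducible curves \emph{every} smoothing of which is Prym-Petri general. In each of the three settings we then reach such a cover by specialization. This yields one good cover, which suffices for Theorem \ref{main-ab}. For the other two theorems we need the monodromy on points of order two, computed in Section \ref{s-mon}. For this we specialize the surface until it acquires an elliptic pencil, a device applied to du Val curves in \cite{AB}, with pencils of higher index. In our case the curves break into a section and $g$ fibers, and moving the fibers gives a large subgroup of the monodromy group. This subgroup fixes a theta characteristic, and a computation in the Picard group shows that the whole group does not. These two facts determine the group.

\section{The Prym-Petri map near a chain of curves.}\label{s-chains}

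\subsection{Basic definitions.}

Being Prym-Petri general is an open condition in families of smooth covers. Indeed, the set where it fails is constructible, as one sees by stratifying the line bundles $L$ according to $h^0(L)$. It is also stable under specialization. Over a discrete valuation ring $L$ extends, its sections form a free module whose reduction injects in the sections on the special fiber, and a primitive element of $\ker\beta_L$ reduces to a non-zero element of the kernel.

An \emph{elliptic tail} will be a chain of smooth rational curves, possibly empty, followed by a smooth elliptic curve.

\begin{defin}\label{chain} A Welters chain is a pair $(X_0,\eta_0)$ of the following kind. The curve $X_0$ is nodal, of compact type, and consists of a chain of smooth curves $Z_0,Z_1,\dots,Z_n$, with $n\geq 1$, together with some elliptic tails. The curves $F=Z_0$ and $Z_n$ are elliptic and carry no tail. For $0<i<n$ one of the following holds.

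{\rm i)} $Z_i$ is elliptic, carries no tail, and the difference of its two nodes is not torsion.

{\rm ii)} $Z_i$ is rational and carries exactly one tail.

{\rm iii)} $Z_i$ is rational and carries no tail.

\noindent The line bundle $\eta_0$ has order two on $F$ and is trivial on all other components.
\end{defin}

\begin{prop}\label{smoothing} Let $\X\to B$ be a family of nodal curves over a smooth pointed curve $(B,0)$, with smooth general fiber, and let $\wt\X\to\X$ be an \'etale double cover. If the fiber over $0$ is a Welters chain, then the general fiber is Prym-Petri general.
\end{prop}

The method of proof is that of Welters \cite{Welters}, which in turn follows Eisenbud and Harris \cite{EH1}. We give the details, because we need arbitrary smoothings and both kinds of components i) and ii).

\subsection{Limits of a tensor.}

Suppose the Proposition is false. After a finite base change, there are a line bundle $L$ of canonical norm on the generic fiber of $\wt\X$ and a non-zero element of $\ker\beta_L$. We replace $\X$ by its minimal resolution and pull back the cover. This inserts rational chains at the nodes, so that the central fiber is still a Welters chain. Now $\wt\X$ is smooth, and its central fiber $\wt X_0$ is of compact type. It consists of the elliptic curve $\wt F$ covering $F$ and of two copies of the rest of $X_0$, exchanged by $\iota$. We work over $\O_{B,0}$, with uniformizer $t$, and we set
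$$
d=2g-2\,,\qquad M=\iota^*L\,,\qquad V=H^0(L)\,,\qquad W=H^0(M)\,.
$$
Both $L$ and $M$ have degree $d$, and $\wt X_0$ has genus $d+1$. View the element of $\ker\beta_L$ as a skew tensor in $V\otimes V$ and apply $1\otimes\iota^*$. We get
$$
0\neq\rho\in V\otimes W\,,
$$
which is killed by multiplication of sections.

We recall some standard facts from \cite[\S2]{EH2}. For each component $Z$ of $\wt X_0$, there is a unique extension $L_Z$ of $L$ having degree zero on all the other components. Its sections form a lattice $V_Z\subset V$, and $\ov V_Z=V_Z/tV_Z$ injects in $H^0(Z,L_Z|_Z)$. Write $a_0^Z(P)<\dots<a_r^Z(P)$ for the vanishing sequence of $\ov V_Z$ at $P$. If $Z$ and $Z'$ meet at $P$, then
\begin{equation}\label{compat}
a^Z_i(P)+a^{Z'}_{r-i}(P)\geq d\,.
\end{equation}
We define $M_Z$, $W_Z$ and $\ov W_Z$ in the same way. Multiplying $\rho$ by a suitable power of $t$ and reducing, we obtain
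$$
0\neq\rho_Z\in\ov V_Z\otimes\ov W_Z\,,
$$
which is again killed by multiplication. For $P\in Z$, let $\ord_P\rho_Z$ be the largest $m$ such that $\rho_Z$ is a sum of tensors $s\otimes u$ with $\ord_Ps+\ord_Pu\geq m$.

A basis is \emph{adapted} to $P$ if its elements have distinct orders at $P$. If $\rho_Z$ is expanded in adapted bases, then $\ord_P\rho_Z$ is the minimum of $\ord_Ps+\ord_Pu$ over the terms $s\otimes u$ which occur. Since two flags admit a common splitting, there are bases adapted to any two given points.

\begin{lem}\label{node} If $Z$ and $Z'$ meet at $P$, then $\ord_P\rho_Z+\ord_P\rho_{Z'}\geq 2d$.
\end{lem}

\begin{proof} The node $P$ divides $\wt X_0$ in two parts. Let $Y$ be the one containing $Z'$. Then $L_{Z'}=L_Z(-dY)$, so that $t^dV_Z\subset V_{Z'}\subset V_Z$. Choose a basis $s_i$ of $V_Z$ and integers $0\leq m_i\leq d$ such that the $t^{m_i}s_i$ form a basis of $V_{Z'}$. The section $s_i$ of $L_Z$ vanishes along $Z'$ to order at least $d-m_i$, and the section $t^{m_i}s_i$ of $L_{Z'}$ vanishes along $Z$ to order $m_i$. Hence
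$$
\ord_P(s_i|_Z)\geq d-m_i\,,\qquad \ord_P(t^{m_i}s_i|_{Z'})\geq m_i\,.
$$
Choose $u_j$ and $n_j$ likewise for $W$. Write $\rho=\sum c_{ij}\,s_i\otimes u_j$ and $w_{ij}=m_i+n_j$. The terms occurring in $\rho_Z$ are those minimizing $\val c_{ij}$, and the terms occurring in $\rho_{Z'}$ are those minimizing $\val c_{ij}-w_{ij}$. If $(i,j)$ is of the first kind and $(k,l)$ of the second, then $w_{ij}\leq w_{kl}$. Let $w$ be the largest $w_{ij}$ among the terms of the first kind. Then $\ord_P\rho_Z\geq 2d-w$ and $\ord_P\rho_{Z'}\geq w$.
\end{proof}

\begin{lem}\label{residue} Let $Q$ be a node of $\wt X_0$ lying on $Z$, and let $\gamma_Q$ be the genus of the part of $\wt X_0$ which $Q$ separates from $Z$. Then $\ord_Q\rho_Z\neq2\gamma_Q-1$.
\end{lem}

\begin{proof} We have $L_Z\otimes M_Z\cong\omega_{\wt\X/B}(D)$, where $D$ is supported on the components of $\wt X_0$ other than $Z$. This bundle has degree zero on the part cut off by $Q$, where $\omega_{\wt\X/B}$ has degree $2\gamma_Q-1$. Therefore the other component through $Q$ has coefficient $2\gamma_Q-1$ in $D$, and
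$$
(L_Z\otimes M_Z)|_Z=\omega_Z\bigl(\textstyle\sum_Q2\gamma_QQ\bigr)\,.
$$
If $\ord_Q\rho_Z=2\gamma_Q-1$, there are $s\in V_Z$ and $u\in W_Z$ such that $su$ restricts to a differential on $Z$ with a simple pole at $Q$. Its integral over a small loop around $Q$ is non-zero. But this integral is the limit of the periods of the holomorphic form $su$, on nearby fibers, over the vanishing cycle of $Q$. These periods are zero, since the cycle separates the fiber.
\end{proof}

\begin{lem}\label{special} Let $P$ and $Q$ be distinct points of a component $Z$. Suppose either that $Z$ is elliptic and $P-Q$ is not torsion, or that $Z$ is rational and carries an elliptic tail at a third point. Then, up to scalars, $\ov V_Z$ contains at most one section with no zeros outside $\{P,Q\}$. The same is true for $\ov W_Z$.
\end{lem}

\begin{proof} In the first case the ratio of two independent such sections would show that $P-Q$ is torsion. In the second, take a coordinate $z$ in which $P$, $Q$ and the third point are $0$, $\infty$ and $1$. Two such sections would be $z^a$ and $z^b$ with $a\neq b$. As $z^a-z^b$ has a simple zero at $1$, the vanishing sequence there begins with $0,1$. By (\ref{compat}), on the first component of the tail it ends with $d-1,d$. If this component is rational, the sequence at its other node again begins with $0,1$, and we continue. We arrive at an elliptic curve with two sections of degree $d$ vanishing at one point to orders $d-1$ and $d$. Their ratio has degree one, which is absurd.
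\end{proof}

\subsection{Proof of Proposition \ref{smoothing}.}

Choose one of the two copies of $Z_1,\dots,Z_n$ in $\wt X_0$, and write now $Z_0=\wt F$. For $0\leq i<n$, let $P_i=Z_i\cap Z_{i+1}$, and let $h_i$ be the genus of the part which $P_i$ separates from $Z_i$. Thus $h_0=g-1$. Set $h_n=0$, and choose $P_n\in Z_n$ so that $P_n-P_{n-1}$ is not torsion.

\begin{claim} $\ord_{P_i}\rho_{Z_i}\geq2h_i$ for $0\leq i\leq n$.
\end{claim}

{\it Proof of the Claim.} This is clear for $i=n$. Assume it for some $i\geq1$, and put $Z=Z_i$, $P=P_i$, $Q=P_{i-1}$. By Lemma \ref{node} it suffices to show that
\begin{equation}\label{step}
\ord_Q\rho_Z\leq 2d-2h_{i-1}\,.
\end{equation}
Expand $\rho_Z$ in bases adapted to $P$ and $Q$. For each term $s\otimes u$ which occurs,
\begin{equation}\label{term}
\ord_P\rho_Z+\ord_Q\rho_Z\leq(\ord_Ps+\ord_Qs)+(\ord_Pu+\ord_Qu)\leq2d\,.
\end{equation}
If $Z$ is of kind iii), then $h_{i-1}=h_i$ and (\ref{step}) follows. Otherwise $h_{i-1}=h_i+1$. At least two terms occur, because $\rho_Z$ is killed by multiplication. By Lemma \ref{special}, the last inequality in (\ref{term}) is strict for one of them. Hence
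$$
\ord_Q\rho_Z\leq 2d-2h_i-1=2\gamma_Q-1\,,
$$
where we used $\gamma_Q=d+1-h_{i-1}$. Lemma \ref{residue} excludes equality, and this gives (\ref{step}). The Claim is proved.
\vskip 0.2cm

Put $P=P_0$. The Claim, applied to both copies of the chain, shows that $\rho_{\wt F}$ has order at least $d$ at both $P$ and $\iota P$. Since $\iota$ preserves $\wt F$, we have $M_{\wt F}=\iota^*L_{\wt F}$ and $\ov W_{\wt F}=\iota^*\ov V_{\wt F}$. Let $s_i$ be a basis of $\ov V_{\wt F}$ adapted to $P$ and $\iota P$, with orders $a_i$ and $b_i$ at these points. Then
$$
\rho_{\wt F}=\sum c_{ij}\,s_i\otimes\iota^*s_j
$$
for a non-zero \emph{skew} matrix $(c_{ij})$. If $c_{ij}\neq0$, then
$$
a_i+b_j\geq d\,,\qquad b_i+a_j\geq d\,,\qquad a_i+b_i\leq d\,,\qquad a_j+b_j\leq d\,.
$$
All four must be equalities. So $a_i=a_j$, that is $i=j$. This contradicts the skew symmetry. \qed

\section{Du Val curves.}\label{s-dv}

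\subsection{The du Val linear system.}

Let $p_1,\dots,p_9$ be distinct points on a smooth plane cubic. Let $S$ be the blow-up of $\PP^2$ at these points, with exceptional curves $E_i$, and let $\ell$ be the class of a line. Denote by $J\in|-K_S|$ the proper transform of the cubic. For $g\geq0$ set
$$
C_g=gJ+E_9\,,\qquad\text{so that}\qquad C_g\cdot J=1\,,\quad C_g^2=2g-1\,,\quad p_a(C_g)=g\,.
$$
The du Val curves of genus $g$ are the smooth members of $|C_g|$. Define $q_g\in J$ by $\O_J(q_g)=\O_J(C_g)$. Starting from $C_0=E_9$, the sequences
$$
0\longrightarrow\O_S(C_{g-1})\longrightarrow\O_S(C_g)\longrightarrow\O_J(q_g)\longrightarrow0
$$
show that, for any choice of the nine points,
\begin{equation}\label{dim}
h^1(S,\O_S(C_g))=0\,,\qquad \dim|C_g|=g\,.
\end{equation}

\begin{defin}\label{general} The nine points are Halphen general if $\O_J(J)$ is not torsion and $S$ contains no $(-2)$-curve.
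\end{defin}

\begin{example}\label{example} Let $P$ be a point of infinite order on a Weierstrass cubic, such as $(0,0)$ on $y^2+y=x^3-x$. Then the points $p_i=iP$, $1\leq i\leq 9$, are Halphen general.
\end{example}

\begin{proof} The bundle $\O_J(J)$ corresponds to $-45P$. The $240$ roots of the lattice $J^\perp/\ZZ J$, which is of type $E_8$, are the classes of $E_i-E_j$ and $\pm(\ell-E_i-E_j-E_k)$, with distinct indices. A $(-2)$-curve is disjoint from $J$, so that its class restricts trivially to $J$. Then $45$ would divide some $i-j$ or some $i+j+k$, and it does not.
\end{proof}

For the rest of this section the nine points are Halphen general. The next Lemma is well known, see \cite{ABFS}.

\begin{lem}\label{system} Let $g\geq1$. The members of $|C_g|$ containing $J$ form the hyperplane $J+|C_{g-1}|$, and all other members are integral. The base scheme of $|C_g|$ is the reduced point $q_g$, and the general member is smooth.
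\end{lem}

\begin{proof} An irreducible curve $D\neq J$ with $D\cdot J=0$ is disjoint from $J$. By the Hodge index theorem and adjunction, it is either a $(-2)$-curve or linearly equivalent to a multiple of $J$. Definition \ref{general} excludes both. As $J$ is nef and $C_g\cdot J=1$, the first assertion follows from (\ref{dim}).

If $D\in|C_g|$ is integral, then it is smooth at $q_g$ and $\O_D(D)=\omega_D(q_g)$. The restriction map from $H^0(S,\O_S(C_g))$ onto $H^0(\omega_D(q_g))=H^0(\omega_D)$ is surjective, and $\omega_D$ is globally generated. This identifies the base scheme, and Bertini's theorem gives the rest.
\end{proof}

By a \emph{Lefschetz pencil} we mean a pencil with finite reduced base scheme, each singular member of which has a node as its only singularity.

\begin{lem}\label{lef} For $g\geq2$, a general pencil in $|C_g|$ is a Lefschetz pencil. Its only reducible member is $J+Y$, where $Y$ is a du Val curve of genus $g-1$.
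\end{lem}

\begin{proof} On a general member, the base scheme of the pencil is the sum of $q_g$ and a general canonical divisor, so it is reduced. The singular members of the pencil are general points of the $(g-1)$-dimensional components of the discriminant. For the hyperplane of Lemma \ref{system} we find $J+Y$, with one node at $q_{g-1}$.

On any other component the general member is integral. Let $\nu:D\to S$ be its normalization, of genus $\gamma\leq g-1$, and let $R$ be the ramification divisor of $\nu$. The normal sheaf of $\nu$, modulo torsion, is $\omega_D(q_g-R)$. At a general point of an equigeneric family of curves, the tangent space to the family injects in the sections of the normal sheaf modulo torsion (\cite{AC}, \cite[Lemma 2.3]{CH}). As all our curves pass through $q_g$, we get
$$
1\leq g-1\leq h^0(\omega_D(-R))\leq\gamma\leq g-1\,.
$$
Thus $\gamma=g-1$, and $R=0$ because $|\omega_D|$ has no base points. So the curve has total $\delta$-invariant one and no cusp.
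\end{proof}

\subsection{One good cover.}

The following specialization to a chain of elliptic curves appears in \cite{FT}.

\begin{prop}\label{one} For every $g\geq2$, some du Val curve of genus $g$ on $S$ has a Prym-Petri general cover.
\end{prop}

\begin{proof} Let $\mathcal D_g\subset\ov{\mathcal M}_{g,1}$ be the closure of the set of pointed du Val curves $(C,q_g)$. Suppose $Y$ is a du Val curve of genus $g-1$. Then $Y+J$ lies in $|C_g|$, so that $\mathcal D_g$ contains the curve obtained by attaching $J$ to $Y$ at $q_{g-1}$ and marking $q_g\in J$. By continuity the same is true for every $Y$ in $\mathcal D_{g-1}$.

By induction, $\mathcal D_g$ contains a chain made of a du Val curve $F$ of genus one followed by $g-1$ copies of $J$. The two special points on each copy are of the form $q_{i-1}$ and $q_i$, and $\O_J(q_i-q_{i-1})=\O_J(J)$ is not torsion. Forgetting the marked point and choosing a point of order two in $\Pic^0(F)$, we get a Welters chain $(X_0,\eta_0)$.

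Take a one-parameter family of du Val curves with stable limit $X_0$. As $X_0$ is of compact type, $\eta_0$ extends to a point of order two on the family, after a base change. Proposition \ref{smoothing} applies.
\end{proof}

\section{Monodromy on points of order two.}\label{s-mon}

\subsection{A criterion.}

In a family of curves of compact type the groups $H^1(C,\FF_2)$ form a symplectic local system. For a vector $v$, let $T_v(x)=x+(x\cdot v)v$ be the associated transvection. The transvections with $v\neq0$ are all conjugate in $\Sp_{2g}(\FF_2)$, and they generate this group. By the Picard-Lefschetz formula, the monodromy group of a Lefschetz pencil is generated by transvections. Theta characteristics correspond, compatibly with monodromy, to the quadratic forms refining the intersection pairing \cite{Mumford}.

That invariant quadratic forms are the main obstruction to large monodromy is familiar from \cite{Janssen} and \cite{Beauville}. We only need an elementary case.

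\begin{lem}\label{criterion} Consider a family of genus $g$ curves of compact type over a smooth connected variety $U$, with monodromy group $\Gamma\subset\Sp_{2g}(\FF_2)$. Assume the following.

{\rm i)} There is an elliptic surface over $\PP^1$, with a section $\sigma$ and with monodromy $\SL_2(\FF_2)$ on points of order two, such that $U$ contains the family of all curves $\sigma+J_1+\dots+J_g$, where the $J_i$ are distinct smooth fibers.

{\rm ii)} $U$ contains the family of smooth members of a Lefschetz pencil whose monodromy fixes no theta characteristic.

\noindent Then $\Gamma=\Sp_{2g}(\FF_2)$.
\end{lem}

\begin{proof} Take a curve as in i) for base point. Its cohomology is the orthogonal sum of the planes $H^1(J_i,\FF_2)$. In each plane, two distinct non-zero vectors have product $1$ and non-zero sum. The \emph{weight} $w(v)$ of a vector is the number of its non-zero components.

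Moving one fiber at a time, we see that $\Gamma$ contains $\SL_2(\FF_2)^g$. Exchanging fibers, we see that every permutation of the planes is induced by an element of $\Gamma$. Hence whether $T_v$ lies in $\Gamma$ depends only on $w(v)$. Let $\Sigma\subset\{1,\dots,g\}$ be the set of weights for which it does. Then $1\in\Sigma$. We will use repeatedly that
$$
T_{u+v}=T_uT_vT_u\qquad\text{if}\quad u\cdot v=1\,.
$$

The function $q(v)=w(v)\bmod2$ is a quadratic form refining the pairing, and $T_v$ preserves it if $q(v)=1$. By ii), $\Sigma$ contains an even number $m$.

Suppose $m\geq4$, and let $v$ have weight $m$. Changing three of its non-zero components into other non-zero vectors gives a vector $u$ of weight $m$, with $u\cdot v=1$ and $w(u+v)=3$. So $3\in\Sigma$. Next take $u$ of weight $3$, with support in that of $v$, and agreeing with $v$ in exactly two of its three non-zero components. Then $u\cdot v=1$ and $w(u+v)=m-2$. Repeating this, we find that $2\in\Sigma$.

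Finally, let $v$ have weight $j\in\Sigma$, with $j<g$. There is a vector $u$ of weight $2$, whose support meets that of $v$ in one place, such that $u\cdot v=1$. Then $w(u+v)=j+1$. Thus $\Gamma$ contains all transvections.
\end{proof}

Condition ii) will be checked by means of the next remark.

\begin{lem}\label{spin} Let $\widehat S\to\PP^1$ be obtained by blowing up the non-empty base locus of a Lefschetz pencil. If the monodromy fixes a theta characteristic, then $K_{\widehat S}$ is congruent modulo $2\Pic(\widehat S)$ to an integral combination of components of fibers.
\end{lem}

\begin{proof} The generic fiber has a rational point, given by an exceptional curve. So a Galois-invariant theta characteristic is a line bundle on the generic fiber itself. If $\theta$ is an extension of it to $\widehat S$, then $K_{\widehat S}-2\theta$ is trivial on the generic fiber.
\end{proof}

\subsection{The monodromy of the du Val system.}

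\begin{prop}\label{mon-dv} If the nine points are Halphen general and $g\geq2$, the monodromy group of the family of smooth curves in $|C_g|$ is $\Sp_{2g}(\FF_2)$.
\end{prop}

\begin{proof} Take a general pencil $\Lambda\subset|C_g|$. We first show that it fixes no theta characteristic. By Lemma \ref{lef}, the components of the fibers of $\widehat S\to\PP^1$ span the same group as the fiber class $\widehat C$ and the proper transform $\widehat J$ of $J$. Suppose that
$$
K_{\widehat S}\equiv a\widehat C+b\widehat J\pmod 2\,.
$$
The pencil has $2g-2>0$ base points outside $J$. Intersecting with the exceptional curve over one of them, we see that $a$ is odd. Intersecting with the total transform of $J$, we see that $a$ is even. By Lemma \ref{spin}, no theta characteristic is fixed. In particular the monodromy group $\Gamma_\Lambda$ of the pencil contains a non-trivial transvection.

Now we move the nine points. Let $T$ be the variety of all ordered sets of nine distinct points on the given cubic. By (\ref{dim}), the du Val systems form a $\PP^g$-bundle over $T$. Let $U$ be the open subset of this bundle parametrising nodal curves of compact type.

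One point of $T$ is the base locus of a general pencil of cubics through the given one. There the surface is elliptic, $E_9$ is a section, and $|C_g|$ consists of the curves $E_9+J_1+\dots+J_g$, where the $J_i$ are fibers. The monodromy of this elliptic fibration is that of the family of all smooth plane cubics, namely $\SL_2(\ZZ)$. By Lemma \ref{criterion}, the monodromy group over $U$ is $\Sp_{2g}(\FF_2)$.

It remains to return to the given surface. Over a dense Zariski open subset of $T$, the map $U\to T$ is a topological fibration with connected fibers, and the fundamental group of the preimage of this subset surjects onto $\pi_1(U)$. So, for general $t\in T$, the monodromy group $\Gamma_t$ over the fiber $U_t$ is a normal subgroup of $\Sp_{2g}(\FF_2)$. By Zariski's theorem, $\Gamma_t$ is also the monodromy group of a general pencil $\Lambda_t$ on the surface corresponding to $t$.

We may choose this surface and this pencil arbitrarily close to $S$ and $\Lambda$. The fibration $\widehat S\to\PP^1$ has non-degenerate critical points with distinct critical values, so a small deformation does not change its monodromy group. Hence $\Gamma_\Lambda=\Gamma_t$ is normal in $\Sp_{2g}(\FF_2)$. As it contains one non-trivial transvection, it contains them all.
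\end{proof}

\section{Prym-Petri general covers of curves on surfaces.}

\begin{proof}[Proof of Theorem \ref{main-dv}] Let $R$ be the variety of pairs $(C,\eta)$, where $C\in|C_g|$ is smooth and $\eta$ has order two. It is finite and \'etale over the variety of smooth curves in $|C_g|$, and it is irreducible by Proposition \ref{mon-dv}. The pairs which are not Prym-Petri general form a closed subset of $R$. By Proposition \ref{one} this subset is proper, so its image in $|C_g|$ has dimension less than $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Q}] The nine points are rational, and they are Halphen general by Example \ref{example}. So $|C_g|$ is a projective space over $\QQ$, and the open set given by Theorem \ref{main-dv} contains a Zariski dense set of rational points.
\end{proof}

The two special surfaces used in the next proofs are those employed by Bryan and Leung to count curves \cite{BL1}, \cite{BL2}.

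\begin{proof}[Proof of Theorem \ref{main-K3}] Let $S_0$ be a very general elliptic K3 surface with a section $\sigma$, and let $f$ be the class of a fiber. In a Weierstrass equation of $S_0$ the cubic is irreducible and its discriminant is not a square, so that the monodromy on points of order two is $\SL_2(\FF_2)$. The class $H_0=\sigma+gf$ is primitive and ample of genus $g$, and $|H_0|=\sigma+|gf|$.

The moduli stack of primitively polarised K3 surfaces of genus $g$ is smooth and irreducible. Choose a family of such surfaces over a smooth connected variety which dominates this stack and contains $(S_0,H_0)$. Let $U$ be the variety of nodal curves of compact type in the corresponding linear systems. It is open in a $\PP^g$-bundle, and it satisfies condition i) of Lemma \ref{criterion}.

For condition ii), take a surface $S$ of the family with $\Pic(S)=\ZZ H$. Then $H$ is very ample, and a general pencil in $|H|$ is a Lefschetz pencil with irreducible members. Let $E$ be the sum of the exceptional curves of $\widehat S$. Then $K_{\widehat S}=E$ and the fiber class is $H-E$. Neither $E$ nor $H$ is divisible by two, so by Lemma \ref{spin} no theta characteristic is fixed. It follows that the variety of pairs $(C,\eta)$ over $U$ is irreducible.

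Choose a coordinate on $\sigma$ such that the fiber over $0$ is smooth, and consider the union of $\sigma$ with the fibers over $\epsilon,\epsilon^2,\dots,\epsilon^g$. As $\epsilon\to0$, the stable limit is a chain of $g-2$ rational curves with $g$ elliptic curves attached, each rational component having three nodes. Choose a point of order two on an elliptic curve at one end. We get a Welters chain, whose underlying curve is a limit of smooth curves of $U$. By Proposition \ref{smoothing}, some smooth curve of $U$ has a Prym-Petri general cover. We conclude as in the proof of Theorem \ref{main-dv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}] The isogenies in question are dual to the quotients of $\Pic^0(A_0)$ by its cyclic subgroups $G$ of order $2g-2$. The group $\Sp_4(\ZZ)$ acts transitively on the cyclic subgroups of this order in $(\ZZ/(2g-2))^4$. Hence the moduli space of triples $(A_0,\Theta,G)$ is irreducible. As it is finite over the moduli space of the pairs $(A_0,\Theta)$, it suffices to treat a general triple.

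Adding a level structure, we obtain a family of diagrams (\ref{isog}), with their line bundles $H$, over a smooth connected variety, in which every triple occurs. The linear systems $|H|$ form a $\PP^{g-2}$-bundle. Let $U$ be the open subset of nodal curves of compact type. It is irreducible, and each of its curves comes with the cover cut out by $\wt A\to A$. The general curve of $U$ is smooth, because the preimage of a smooth theta divisor is. Its cover is connected, being an ample divisor on $\wt A$.

Now let $A_0=E\times F_0$ be a product of elliptic curves, and take $G\subset\Pic^0(F_0)$. Then (\ref{isog}) is of the form
$$
E\times\wt F\longrightarrow E\times F\longrightarrow E\times F_0\,.
$$
The members of $|H|$ are the curves
$$
\{0\}\times F\ +\ E\times\{x_1\}+\dots+E\times\{x_{g-1}\}\,,
$$
where $x_1+\dots+x_{g-1}$ moves in a complete linear system on $F$. Up to a translation of $F$, every set of $g-1$ distinct points arises in this way. The cover is connected over $\{0\}\times F$, and it is trivial over each $E\times\{x_i\}$.

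In a local coordinate on $F$ take $x_i=\epsilon^i$, and let $\epsilon\to0$. The stable limit consists of $F$, followed by a chain of $g-2$ rational curves each carrying one copy of $E$, followed by a last copy of $E$. The limit cover is non-trivial only on $F$. This is a Welters chain, and it is a limit of smooth covers parametrised by $U$. By Proposition \ref{smoothing} one of these is Prym-Petri general. Since $U$ is irreducible, so is the general one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-K}] The Jacobians of the curves $y^2=f(x)$, where $f\in\QQ[x]$ is a separable quintic, are Zariski dense in the moduli space of principally polarised abelian surfaces. Each has a theta divisor defined over $\QQ$. Let $(A_0,\Theta)$ be one to which Theorem \ref{main-ab} applies.

The number in the statement is the number of cyclic subgroups of order $2g-2$ in $(\ZZ/(2g-2))^4$. It therefore bounds the degree of the field of definition $K$ of such a subgroup $G\subset\Pic^0(A_0)$. The diagram (\ref{isog}) and the line bundle $H$ are defined over $K$. The $K$-points are Zariski dense in $|H|$, and a general one gives the required cover.
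\end{proof}

\end{document}
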